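\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\s{{\mathfrak s}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\CP{{\mathbb{CP}}}
\def\spc{{\mathrm{spin^c}}}
\def\del{{\partial}}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}

\title[Definite fillings, genus bounds, and the bridge number]
{Definite fillings, genus bounds, \\ and the bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene proved that if $p$-surgery along an L-space knot of genus $g$ bounds a negative definite 4-manifold with torsion-free first homology, then $p-2g\ge\sqrt p$, and that $p-2g+1\ge\sqrt{3p+1}$ if the 4-manifold is sharp. We show that the gap $p-2g$ is also at least $p/b$, where $b$ is the bridge number, and we obtain tight refinements of both inequalities that are linear in $p$ for fixed $b$. With $\nu^+$ in place of the genus, they hold for all knots, and the first holds for all positive rational slopes and all negative definite fillings. As applications, we find long intervals of surgeries without fillable contact structures, and we extend the Matsuoka--Sakai inequality from rational cuspidal curves to all integer surgeries that bound rational homology balls.
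\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

\subsection{Surgeries with definite fillings.}
Let $K$ be a knot in $S^3$, let $g(K)$ be its genus, and write $K_r$ for the result of Dehn surgery along $K$ with rational slope $r>0$. If $r$ is large, then $K_r$ bounds a smooth, negative definite 4-manifold \cite{OwSt}.

How large must $r$ be? The question arises for lens space surgeries, for reducible surgeries, and for symplectic fillings. Greene gave the following answer for an {\em L-space knot}, that is, a knot with a positive surgery $Y$ satisfying $\operatorname{rk}\widehat{HF}(Y)=|H_1(Y)|$ \cite[Theorem 1.1]{Gr}. If $p$ is a positive integer and $K_p$ bounds a negative definite $X$ with $H_1(X)$ torsion-free, then
\begin{equation}\label{e: greene 1}
2g(K)\le p-\sqrt p.
\end{equation}
If $X$ is {\em sharp} (Definition \ref{d: sharp}), then
\begin{equation}\label{e: greene 2}
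2g(K)-1\le p-\sqrt{3p+1}.
\end{equation}
He showed that a sequence of iterated cables attains \eqref{e: greene 2}, and left open the tightness of \eqref{e: greene 1}.

For a general knot, the role of the genus is played by the invariant $\nu^+(K)$ of Hom and Wu \cite{HW}. It satisfies $\tau(K)\le\nu^+(K)\le g(K)$, with equalities for L-space knots. McCoy observed that the proof of \eqref{e: greene 2} applies to any knot after this substitution \cite[Section 2]{Mc}. Similarly, bounds of the shape \eqref{e: greene 1} for $\tau$ follow from the adjunction inequality of Ozsv\'ath and Szab\'o \cite{OS:tau}; see also Conway--Etnyre--Tosun \cite{CET}. In all of these estimates, the gap between the slope and twice the genus has order $\sqrt p$. More is known for particular knots. Owens and Strle gave an obstruction in terms of all of the torsion coefficients of an L-space knot \cite{OwSt:lattice}, and they found the exact threshold for torus knots \cite{OwSt}.

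We show that a gap of order $\sqrt p$ can occur only when the bridge number has order at least $\sqrt p$. The bridge number enters through the {\em torsion order} $\Ord(K)$ of knot Floer homology, which is strictly smaller by a theorem of Juh\'asz, Miller and Zemke \cite[Corollary 1.9]{JMZ}. Thus, for a non-trivial knot, one may take $b$ to be the bridge number in our main result.

\begin{thm}\label{t: main}
Let $K$ be any knot in $S^3$, and let $b\ge2$ be an integer with $\Ord(K)<b$.
\begin{enumerate}
\item[(a)] Suppose that $r>0$ is rational and $K_r$ bounds a negative definite 4-manifold $X$. Put $N=\lceil r\rceil-1$ if $H_1(X)$ is torsion-free, and $N=\lfloor r\rfloor$ otherwise. Then
\begin{equation}\label{e: main 1}
2\nu^+(K)\le N-\max\Big\{\sqrt N,\ \frac Nb\Big\}.
\end{equation}
\item[(b)] Suppose that $p$ is an integer with $3p+1\ge4b^2$ and $K_p$ bounds a sharp 4-manifold. Then
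\begin{equation}\label{e: main 2}
2\nu^+(K)-1\le p-\frac{3p+1}{3b}-\frac{2b}3.
\end{equation}
\end{enumerate}
\end{thm}

Under the hypotheses of \eqref{e: greene 1} we have $N=p-1$, so the right side of \eqref{e: main 1} is strictly smaller than that of \eqref{e: greene 1} for all $p>1$ and all $b$. With $R=\sqrt{3p+1}$, the right side of \eqref{e: main 2} is smaller than that of \eqref{e: greene 2} by $(R-b)(R-2b)/3b$. For fixed $b$, the gain is linear in $p$ in both cases. For example, \eqref{e: greene 1} allows a 3-bridge L-space knot of genus $4950$ at $p=10^4$, whereas \eqref{e: main 1} limits the genus to $3333$.

Both bounds are tight.

\begin{thm}\label{t: tight}
Let $b\ge2$.
\begin{enumerate}
\item[(a)] For every $k\ge1$ and every rational $r\in[kb^2,kb^2+1]$, the $b$-bridge torus knot $T_{b,kb+1}$ attains equality in \eqref{e: main 1} for a suitable $X$. For $r=kb^2+1$, this $X$ has $H_1(X)=0$.
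\item[(b)] Equality can occur in \eqref{e: main 2} if and only if $b$ is a power of two and $3p+1=(3k+1)b^2$ for some integer $k\ge1$. In each such case it is attained by an L-space knot of bridge number $b$.
\item[(c)] For every $b$, there are infinitely many $p$ for which a knot as in Theorem \ref{t: main}(b) has $2\nu^+(K)-1$ equal to the integer part of the right side of \eqref{e: main 2}.
\end{enumerate}
\end{thm}

The case $k=1$ of part (a) settles the tightness of \eqref{e: greene 1}: under Greene's hypotheses we have $2g(K)\le p-1-\sqrt{p-1}$, and L-space knots attain this bound for infinitely many $p$. The case $k=1$ of part (b) is Greene's family of cables. Part (c) is a consequence of a complete description of the numerical data of sharp surgeries, in terms of Greene's {\em changemakers} (Definition \ref{d: changemaker}).

\begin{thm}\label{t: geography}
Let $p\ge1$, $b\ge2$ and $h\ge0$ be integers. The following are equivalent.
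\begin{enumerate}
\item[(i)] There is a knot $K$ with $\nu^+(K)=h$ and $\Ord(K)<b$ such that $K_p$ bounds a sharp 4-manifold.
\item[(ii)] There is a changemaker $\sigma$, with all entries at most $b$, such that $\sum_j\sigma_j^2=p$ and $\sum_j\sigma_j=p-2h$.
\end{enumerate}
\end{thm}

We follow the method of \cite{Gr}, which combines correction terms with Donaldson's theorem. The argument there tests the resulting inequality on characteristic vectors with entries $\pm1$. We use in addition the fact that the torsion order forces the correction terms to change at a definite rate (Lemma \ref{l: decay}). This allows longer characteristic vectors to constrain $\nu^+$, and we choose one close to $2\sigma/b$, where $\sigma$ is the class of the capped-off Seifert surface. A precedent for Lemma \ref{l: decay} is the work of Feller and Krcatovich, who related the braid index to the behavior of the $\Upsilon$ invariant near zero \cite{FK}.

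\subsection{Symplectic fillings and rational balls.}
Ding, Li and Wu proved that if an L-space knot of genus $g$ is a closed 3-braid, then $K_r$ carries no fillable contact structure for $r\in[2g-1,2g]$ \cite[Theorem 1.2]{DLW}. The next result enlarges this interval to $[2g-1,3g)$ and treats every L-space knot.

\begin{cor}\label{c: fillable}
Let $K$ be a non-trivial L-space knot of genus $g$ and bridge number $b$. If
\[2g-1\le r<2g+\frac{2g}{b-1},\]
then $K_r$ carries no weakly symplectically fillable contact structure.
\end{cor}

\begin{proof}
Since $r\ge2g-1$, the manifold $K_r$ is an L-space, so any symplectic filling is negative definite \cite[Theorem 1.4]{OS:genus}. If one existed, then \eqref{e: main 1} would give $2g\le r(1-1/b)$.
\end{proof}

When the filling is a rational homology ball, the same two ingredients bound the slope from {\em above}.

\begin{thm}\label{t: ball}
Let $b\ge2$ and $\Ord(K)<b$. If $p$ is a positive integer and $K_p$ bounds a rational homology ball, then $p\le(3b-1)^2$.
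\end{thm}

\noindent In Section \ref{ss: curves} we explain why this contains the Matsuoka--Sakai inequality for rational cuspidal curves.

\subsection{Conventions.}
All 4-manifolds are smooth, compact, connected and oriented. Singular homology has integer coefficients, and Floer homology has coefficients in $\F=\Z/2$. A 4-manifold with $b_2=0$ counts as negative definite. For $x,y\in\Z^n$ we write $x\cdot y$ for the Euclidean product, $|x|^2=x\cdot x$, and $|x|_1=\sum_j|x_j|$. A vector is {\em odd} if all of its entries are odd.

\section{Input from Floer homology}\label{s: input}

Let $X$ be a negative definite 4-manifold whose boundary is a rational homology sphere $Y$. Ozsv\'ath and Szab\'o proved that the correction terms of $Y$ satisfy
\begin{equation}\label{e: d bound}
c_1(\s)^2+b_2(X)\le4d(Y,\s|_Y)
\end{equation}
for every $\spc$ structure $\s$ on $X$ \cite[Theorem 9.6]{OS:abs}. They also proved that the correction terms change sign under orientation reversal.

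\begin{defin}\label{d: sharp}
We call $X$ {\em sharp} if each $\spc$ structure on $Y$ is the restriction of some $\s$ for which \eqref{e: d bound} is an equality.
\end{defin}

The correction terms of surgeries are read from the knot Floer complex $C=CFK^\infty(K)$, with its usual filtration by $(i,j)\in\Z^2$. We have $H_0(C)\cong\F$. For $s\ge0$, let $V_s=V_s(K)$ be the least $k\ge0$ such that the generator of $H_0(C)$ is represented by a cycle in $C\{i\le k,\ j\le s+k\}$. The sequence $V_s$ is non-increasing, and by definition
\[\nu^+(K)=\min\{s\ge0: V_s=0\}.\]
For an L-space knot, the $V_s$ are the torsion coefficients used in \cite{Gr}.

Let $W_p$ be the trace of $p$-surgery along $K$, where $p$ is a positive integer, and let $[\Sigma]$ generate $H_2(W_p)$. By Ni and Wu \cite[Proposition 1.6]{NW}, if $0\le s\le p/2$ and $\s$ is a $\spc$ structure on $W_p$ with $\langle c_1(\s),[\Sigma]\rangle=\pm(p-2s)$, then
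\begin{equation}\label{e: ni-wu}
4d(K_p,\s|_{K_p})=\frac{(p-2s)^2}p-1-8V_s.
\end{equation}
Every $\spc$ structure on $K_p$ arises in this way.

Suppose now that $K_p$ bounds a negative definite $X$. The closed manifold $Z=X\cup-W_p$ is negative definite, with $n:=b_2(Z)=b_2(X)+1$. Donaldson's theorem \cite{Do} identifies $H_2(Z)/\mathrm{Tors}$ with $\Z^n$, equipped with minus the Euclidean product. The class $[\Sigma]$ becomes a vector $\sigma$ with $|\sigma|^2=p$, and we choose the basis so that $0\le\sigma_1\le\dots\le\sigma_n$. We call $\sigma$ {\em the vector of $X$}. Modulo torsion, the first Chern classes of $\spc$ structures on $Z$ are dual to precisely the odd vectors.

The next lemma is \cite[Lemma 2.5]{Gr}, stated for arbitrary $K$ and $X$; compare \cite{Mc,Qin}. We include the proof to show that no assumption on $H_1(X)$ is needed.

\begin{lem}\label{l: lattice}
If $0\le s\le p/2$ and $c\in\Z^n$ is odd with $c\cdot\sigma=p-2s$, then
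\begin{equation}\label{e: lattice}
V_s\le E(c):=\frac{|c|^2-n}8.
\end{equation}
The manifold $X$ is sharp if and only if, for each integer $0\le s\le p/2$, some such $c$ gives equality. If $X$ is a rational homology ball, then every such $c$ gives equality.
\end{lem}

\begin{proof}
Choose $\s$ on $Z$ with first Chern class dual to $c$. The square $-|c|^2$ is the sum of the squares of the restrictions of this class to $X$ and to $-W_p$. Hence
\[c_1(\s|_X)^2+b_2(X)=-|c|^2+\frac{(p-2s)^2}p+n-1.\]
By \eqref{e: ni-wu}, the right side of \eqref{e: d bound} for $\s|_X$ exceeds the left side by exactly $8(E(c)-V_s)$. This proves \eqref{e: lattice}. If equality is attained for each $s$, then the corresponding $\spc$ structures and their conjugates show that $X$ is sharp.

Conversely, suppose that $X$ is sharp. Take the $\spc$ structure on $-W_p$ that corresponds to a given $s$, and extend its boundary value over $X$ with equality in \eqref{e: d bound}. Gluing the two produces the required $c$. Finally, if $X$ is a rational homology ball, then \eqref{e: d bound} applies to both $X$ and $-X$, so it is always an equality.
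\end{proof}

Torsion in $H_1(X)$ matters only through the divisibility of $\sigma$.

\begin{lem}\label{l: primitive}
The group $\Z/\gcd(\sigma_1,\dots,\sigma_n)$ embeds in $H_1(X)$, and it is all of $H_1(X)$ if $H_1(Z)=0$. In particular, $\sigma$ is primitive if $H_1(X)$ is torsion-free.
\end{lem}

\begin{proof}
Consider the exact sequence $H_2(Z)\to H_2(Z,X)\to H_1(X)\to H_1(Z)$. By excision and duality, $H_2(Z,X)\cong H^2(W_p)\cong\Z$, and the first map is the pairing with $[\Sigma]$.
\end{proof}

We now bring in the torsion order. Put $\mathcal F_a=C\{i=0,\ j\le a\}$. The $\F[v]$-module $HFK^-(K)$ of \cite{JMZ} is $\bigoplus_aH_*(\mathcal F_a)$, where $v$ acts through the inclusions $\mathcal F_a\subset\mathcal F_{a+1}$. Its torsion submodule is spanned by the classes that vanish in $H_*(C\{i=0\})=\widehat{HF}(S^3)$, and $\Ord(K)$ is the least exponent $e$ such that $v^e$ annihilates this submodule. Multiplication by powers of $U$ identifies the columns $C\{i=k\}$ with one another. Therefore, for all $k$ and $a$:
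\begin{itemize}
\item[$(*)$] a cycle in $C\{i=k,\ j\le a\}$ that bounds in $C\{i=k\}$ already bounds in $C\{i=k,\ j\le a+\Ord(K)\}$.
\end{itemize}

\begin{lem}\label{l: decay}
Suppose that $\Ord(K)<b$ and $s\ge0$. If $V_s>0$, then $V_{s+b}\le V_s-1$. Consequently, for all $s\ge0$,
\begin{equation}\label{e: decay}
\nu^+(K)\le s+b\,V_s.
\end{equation}
\end{lem}

\begin{proof}
Put $k=V_s>0$, and represent the generator of $H_0(C)$ by a degree zero cycle $x\in C\{i\le k,\ j\le s+k\}$. Let $\bar x$ be its image in $C\{i=k\}=C\{i\le k\}/C\{i\le k-1\}$. The homology of this quotient is supported in degree $2k\ne0$, so $\bar x$ bounds there. By $(*)$, we have $\bar x=\del\bar y$ for some $\bar y\in C\{i=k,\ j\le s+k+b-1\}$ of degree one. Lift $\bar y$ to $y\in C\{i\le k,\ j\le s+k+b-1\}$. The cycle $x+\del y$ represents the generator and lies in
\[C\{i\le k-1,\ j\le(s+b)+(k-1)\}.\]
Thus $V_{s+b}\le k-1$. Repeating this step gives $V_{s+bk}=0$, which is \eqref{e: decay}. If $V_s=0$, then \eqref{e: decay} holds by definition.
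\end{proof}

For an L-space knot, Lemma \ref{l: decay} can also be read off from the staircase complex, whose longest step has length $\Ord(K)$ \cite[Section 5]{JMZ}.

\section{The genus bounds}\label{s: bounds}

Throughout this section, $b\ge2$ and $\Ord(K)<b$. Both parts of Theorem \ref{t: main} come from the following refinement of Greene's inequality $2g(K)\le p-|\sigma|_1$ \cite[Proposition 3.1]{Gr}.

\begin{prop}\label{p: genus}
Suppose that $K_p$ bounds a negative definite 4-manifold with vector $\sigma$. Write $\sigma_j=ba_j-t_j$, where $a_j=\lceil\sigma_j/b\rceil$ and $0\le t_j<b$. Then
\begin{align}
p-2\nu^+(K)&\ge|\sigma|_1+\sum_j(a_j-1)(2\sigma_j-ba_j)\label{e: form 1}\\
&=\frac pb+\frac1b\sum_jt_j(b-t_j).\label{e: form 2}
\end{align}
The $j$th summand in \eqref{e: form 1} is zero if $\sigma_j\le b$ and positive otherwise.
\end{prop}

\begin{proof}
Let $c$ be the odd vector with entries $c_j=2a_j-1$. If $\sigma_j>0$, then $1\le c_j\le b(a_j-1)+1\le\sigma_j$. Hence $0\le c\cdot\sigma\le p$. Also $c\cdot\sigma\equiv p\pmod2$, so $c\cdot\sigma=p-2s$ for an integer $0\le s\le p/2$. Lemmas \ref{l: lattice} and \ref{l: decay} give $\nu^+(K)\le s+bE(c)$, that is,
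\[p-2\nu^+(K)\ge c\cdot\sigma-2bE(c)=\sum_j\big[(2a_j-1)\sigma_j-ba_j(a_j-1)\big].\]
The bracketed term equals $\sigma_j+(a_j-1)(2\sigma_j-ba_j)$. On substituting $ba_j=\sigma_j+t_j$, it also equals $(\sigma_j^2+t_j(b-t_j))/b$. This proves \eqref{e: form 1} and \eqref{e: form 2}.

If $\sigma_j\le b$, then either $a_j=1$ or $a_j=\sigma_j=0$, and the summand vanishes. Otherwise $a_j\ge2$ and $2\sigma_j>2b(a_j-1)\ge ba_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}(a)]
First let $r=p$ be an integer. Since $|\sigma|_1\ge\sqrt p$, Proposition \ref{p: genus} gives \eqref{e: main 1} with $N=p$.

We claim that it gives \eqref{e: main 1} with $N=p-1$ whenever $\sigma$ is primitive. In this case some $t_j$ is non-zero, so $t_j(b-t_j)\ge b-1$, and \eqref{e: form 2} yields
\[2\nu^+(K)\le p-\frac{p+b-1}b=(p-1)-\frac{p-1}b.\]
Moreover, either $p=|\sigma|_1=1$ or $\sigma$ has at least two non-zero entries. In both cases $p\le(|\sigma|_1-1)^2+1$. Hence \eqref{e: form 1} yields $2\nu^+(K)\le p-1-\sqrt{p-1}$, and the claim follows. By Lemma \ref{l: primitive}, this completes the proof for integer slopes.

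If $r$ is not an integer, expand it as a continued fraction $[p,m_2,\dots,m_l]^-$ with $p=\lceil r\rceil$, $l\ge2$, and all $m_i\ge2$. Attach 2-handles to $W_p$ along a linear chain of unknots with framings $m_2,\dots,m_l$, the first of which is a meridian of $K$. The result is a positive definite 4-manifold $W$ with boundary $K_r$. Then $Z=X\cup-W$ is negative definite, and the complement of $-W_p$ in $Z$ is a negative definite filling of $K_p$. Its vector is primitive, because $[\Sigma]$ pairs to $\pm1$ with the class of the meridional handle. The claim now gives \eqref{e: main 1} with $N=p-1=\lfloor r\rfloor$.
\end{proof}

We turn to sharp fillings.

\begin{defin}\label{d: changemaker}
For integers $0\le\sigma_1\le\dots\le\sigma_n$, put $S_0=1$ and $S_j=1+\sigma_1+\dots+\sigma_j$. The vector $\sigma$ is a {\em changemaker} if $\sigma_j\le S_{j-1}$ for $1\le j\le n$.
\end{defin}

An equivalent condition is that every integer between $0$ and $|\sigma|_1$ is the sum of a subset of the entries \cite[Lemma 3.2]{Gr}. In the next statement, the first two conclusions are obtained as in \cite{Gr}. The bound on the entries is the additional information that we need.

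\begin{prop}\label{p: sharp}
If $K_p$ bounds a sharp 4-manifold with vector $\sigma$, then $2\nu^+(K)=p-|\sigma|_1$, the vector $\sigma$ is a changemaker, and $\sigma_j\le b$ for all $j$.
\end{prop}

\begin{proof}
Let $0\le s\le p/2$. By Lemma \ref{l: lattice}, we have $V_s=0$ if and only if $p-2s=c\cdot\sigma$ for some $c\in\{\pm1\}^n$. The largest such product is $|\sigma|_1$, so $2\nu^+(K)=p-|\sigma|_1$.

Since $V_s=0$ for all $s\ge\nu^+(K)$, and since we may negate $c$, the products $c\cdot\sigma$ with $c\in\{\pm1\}^n$ take every value in $[-|\sigma|_1,|\sigma|_1]$ of the same parity as $|\sigma|_1$. This is the subset sum condition. Finally, the sum in \eqref{e: form 1} must vanish, which forces $\sigma_j\le b$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}(b)]
By Proposition \ref{p: sharp}, we have $2\nu^+(K)-1=p-S_n$, so we must show that
\begin{equation}\label{e: goal}
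3p+1\le3bS_n-2b^2.
\end{equation}
As in \cite{Gr}, the changemaker condition gives
\begin{equation}\label{e: step}
S_j^2-S_{j-1}^2=\sigma_j^2+2\sigma_jS_{j-1}\ge3\sigma_j^2.
\end{equation}
Summing over all $j$ shows that $S_n^2\ge3p+1\ge4b^2$. Let $l$ be the least index with $S_l\ge b$. Then $l\ge1$ and $b\le S_l\le2S_{l-1}<2b$, so $(S_l-b)(S_l-2b)\le0$. Summing \eqref{e: step} over $j\le l$, we obtain
\[1+3\sum_{j\le l}\sigma_j^2\le S_l^2\le3bS_l-2b^2.\]
The remaining entries are at most $b$, so
\[3\sum_{j>l}\sigma_j^2\le3b(S_n-S_l).\]
Adding these two inequalities gives \eqref{e: goal}.
\end{proof}

Equality in this proof requires that $S_l=b$, that $\sigma_j\in\{0,S_{j-1}\}$ for $j\le l$, and that $\sigma_j=b$ for $j>l$. The non-zero entries of $\sigma$ are then $1,2,4,\dots,b/2$, followed by $k\ge1$ copies of $b$. Thus $b$ is a power of two and $3p+1=(3k+1)b^2$. This is the ``only if'' assertion of Theorem \ref{t: tight}(b).

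\begin{proof}[Proof of Theorem \ref{t: ball}]
Here $n=1$, so $\sigma=(q)$ and $p=q^2$. Since $3b-1\ge5$, we may assume that $q\ge5$. Lemma \ref{l: lattice}, applied to $c=3$ and to $c=5$, gives
\[V_{(q^2-3q)/2}=1\quad\text{and}\quad V_{(q^2-5q)/2}=3.\]
The first equation bounds $\nu^+(K)$ from below, and the second bounds it from above through \eqref{e: decay}:
\[\frac{q^2-3q}2+1\le\nu^+(K)\le\frac{q^2-5q}2+3b.\]
Hence $q\le3b-1$.
\end{proof}

\section{Torus knots, iterated cables, and connected sums}\label{s: examples}

This section supplies the knots required by Theorems \ref{t: tight} and \ref{t: geography}. We begin with a standard construction of definite fillings.

\begin{lem}\label{l: twist}
Suppose that $K$ is obtained from the unknot by a right-handed full twist along each of $n$ disjoint disks, which meet the unknot algebraically $\sigma_1,\dots,\sigma_n>0$ times. Put $p=|\sigma|^2$. Then $K_p$ bounds a negative definite $X$ whose vector is $\sigma$, up to order, and $H_1(X)\cong\Z/\gcd(\sigma_1,\dots,\sigma_n)$.
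\end{lem}

\begin{proof}
Attach $(+1)$-framed 2-handles to $W_p$ along the boundaries of the disks. Blowing them down undoes the twists and lowers the framing by $|\sigma|^2$, which leaves a $0$-framed unknot. Adding a 3-handle and a 4-handle therefore produces $\#^n\CP^2$. The spheres determined by the $(+1)$-framed handles form an orthonormal basis, and $[\Sigma]$ pairs with the $j$th one to give $\pm\sigma_j$. Reverse the orientation, let $X$ be the complement of $-W_p$, and apply Lemma \ref{l: primitive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: tight}(a)]
The L-space knot $K=T_{b,kb+1}$ has bridge number $b$ \cite{Sch}, and $2\nu^+(K)=2g(K)=kb^2-kb$. This is the right side of \eqref{e: main 1} for $N=kb^2$.

The knot arises from the unknot $T_{b,1}$ by $k$ full twists on $b$ strands. Lemma \ref{l: twist} gives a filling of $K_N$ with $H_1\cong\Z/b$. Adding a meridian disk to the collection gives a filling of $K_{N+1}$ with $H_1=0$. For $N<r<N+1$, attach to the first filling a negative definite cobordism from $K_N$ to $K_r$, which exists by \cite[Lemma 2.6]{OwSt}.
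\end{proof}

For the cables we use three known facts. Every lens space bounds a sharp 4-manifold \cite{OS:double}. If $K_r$ bounds a sharp 4-manifold and $r'\ge r>0$, then so does $K_{r'}$ \cite[Theorem 1.2]{Mc}. Lastly, $(2a-1)$-surgery along the $(2,a)$-cable of a knot agrees with $(2a-1)/4$-surgery along the knot itself \cite[Corollary 7.3]{Go}.

\begin{proof}[Proof of Theorem \ref{t: tight}(b)]
It remains to construct the examples. Fix $k\ge1$. Let $K^0$ be the unknot and $p_0=k$. Inductively, let $K^{j+1}$ be the $(2,2p_j+1)$-cable of $K^j$, and put $p_{j+1}=4p_j+1$. Then $p_{j+1}$-surgery along $K^{j+1}$ is $(p_j+\frac14)$-surgery along $K^j$. Increasing a positive slope preserves the property of being an L-space, as well as that of bounding a sharp 4-manifold. By induction, $p_j$-surgery along $K^j$ has both properties.

The genus of the cable is given by $2g(K^{j+1})=4g(K^j)+2p_j$. Thus the quantity $p_j-2g(K^j)+1$ doubles at each step, while $3p_j+1$ quadruples. With $b=2^j$, we find that $3p_j+1=(3k+1)b^2$ and
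\[p_j-2g(K^j)+1=(k+1)b=\frac{3p_j+1}{3b}+\frac{2b}3.\]
The bridge number of $K^j$ is $2^j$ by \cite{Sch}.
\end{proof}

Finally, we realize every changemaker by a sharp surgery. The following lemma lets us adjust an odd vector at a controlled cost.

\begin{lem}\label{l: raise}
Let $\sigma$ be a changemaker with positive entries, and let $c$ be an odd vector with $c\cdot\sigma\le|\sigma|^2$. Then there is an odd vector $c'$ with $c'\cdot\sigma=c\cdot\sigma+2$ and $E(c')\le E(c)+1$.
\end{lem}

\begin{proof}
By hypothesis, there is a least index $j$ with $c_j\le\sigma_j$. The entries preceding $\sigma_j$ form a changemaker whose sum is at least $\sigma_j-1$, so we may choose $A\subset\{1,\dots,j-1\}$ with $\sum_{i\in A}\sigma_i=\sigma_j-1$. Form $c'$ by adding $2$ to $c_j$ and subtracting $2$ from $c_i$ for each $i\in A$. Then $c'\cdot\sigma=c\cdot\sigma+2$. Since $c_i-1\ge\sigma_i$ for $i\in A$,
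\[E(c')-E(c)=\frac{c_j+1}2-\sum_{i\in A}\frac{c_i-1}2\le\frac{\sigma_j+1}2-\frac{\sigma_j-1}2=1.\qedhere\]
\end{proof}

\begin{prop}\label{p: realize}
Let $\sigma$ be a changemaker with positive entries. Put $p=|\sigma|^2$ and $K=\#_jT_{\sigma_j,\sigma_j+1}$. Then $K_p$ bounds a sharp 4-manifold with vector $\sigma$, and $\Ord(K)=\sigma_n-1$.
\end{prop}

\begin{proof}
The torsion order of $T_{q,q+1}$ is $q-1$, and that of a connected sum is the maximum over its summands \cite{JMZ}. This gives the last assertion.

Lemma \ref{l: twist} provides a filling with vector $\sigma$. Fix an integer $0\le s\le p/2$ and put $x=g(K)-s$. Since $2g(K)=p-|\sigma|_1$, we have $p-2s=|\sigma|_1+2x$. By Lemma \ref{l: lattice}, it suffices to find an odd vector $c$ with
\begin{equation}\label{e: want}
c\cdot\sigma=|\sigma|_1+2x\quad\text{and}\quad E(c)\le V_s.
\end{equation}
If $x\le0$, then the subset sum condition provides such a $c$ in $\{\pm1\}^n$. Assume from now on that $x>0$.

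Let $\Gamma_j\subset\Z_{\ge0}$ be the semigroup generated by $\sigma_j$ and $\sigma_j+1$, and let $R_j(y)$ count its elements that are smaller than $y$. The computation of Borodzik and Livingston for connected sums of algebraic knots \cite[Sections 5 and 6]{BL} states that
\[V_s=\min\Big\{\sum_jR_j(x_j)\ :\ x_j\in\Z,\ \sum_jx_j=g(K)-s\Big\}.\]
Choose minimizing $x_j$, and let $y_j$ be the least element of $\Gamma_j$ with $y_j\ge x_j$. The semigroup $\Gamma_j$ is the disjoint union of the integer intervals $[a\sigma_j,a\sigma_j+a]$ for $0\le a\le\sigma_j-2$ and the ray $[(\sigma_j-1)\sigma_j,\infty)$. Write $y_j=a_j\sigma_j+e_j$, where $a_j\sigma_j$ is the left endpoint of the piece containing $y_j$. Then $a_j,e_j\ge0$ and $R_j(x_j)=R_j(y_j)=a_j(a_j+1)/2+e_j$. The vector $c$ with entries $2a_j+1$ therefore satisfies
\[c\cdot\sigma=|\sigma|_1+2\,a\cdot\sigma,\qquad E(c)+\sum_je_j=V_s,\qquad a\cdot\sigma+\sum_je_j\ge x.\]

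If $a\cdot\sigma\le x$, apply Lemma \ref{l: raise} a total of $x-a\cdot\sigma\le\sum_je_j$ times. Its hypothesis holds at each step, because $|\sigma|_1+2x\le p$. The resulting vector satisfies \eqref{e: want}.

If $a\cdot\sigma>x$, decrease positive entries of $a$ one unit at a time until $0\le a\cdot\sigma-x<\sigma_n$, and change $c$ accordingly. Then choose entries of $\sigma$ that sum to $a\cdot\sigma-x$, and subtract $2$ from the corresponding entries of $c$. Each operation subtracts $2$ from a positive odd number, so none increases $E(c)$. Again we obtain \eqref{e: want}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: geography}]
Proposition \ref{p: sharp} shows that (i) implies (ii). For the converse, discard the zero entries of $\sigma$ and apply Proposition \ref{p: realize}. The resulting knot has $\nu^+(K)=h$ by Proposition \ref{p: sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: tight}(c)]
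Define $b=S_l>\dots>S_0=1$ by $S_{j-1}=\lceil S_j/2\rceil$, and put $\sigma_j=S_j-S_{j-1}=\lfloor S_j/2\rfloor$ for $1\le j\le l$. Append $k\ge2$ entries equal to $b$. The result is a changemaker with largest entry $b$, and $p=|\sigma|^2$ satisfies $3p+1\ge4b^2$.

For $j\le l$ we have $S_{j-1}\le\sigma_j+1$, so $S_j^2-S_{j-1}^2\le3\sigma_j^2+2\sigma_j$. Summing gives $b^2-1\le3(p-kb^2)+2(b-1)$. As $S_n=(k+1)b$, it follows that
\[\frac{3p+1}{3b}+\frac{2b}3\ge S_n-\frac{2(b-1)}{3b}>S_n-1.\]
The knot of Proposition \ref{p: realize} has $2\nu^+(K)-1=p-S_n$, which thus falls short of the right side of \eqref{e: main 2} by less than $1$.
\end{proof}

\section{Concluding remarks}\label{s: conclusion}

\subsection{The Owens--Strle invariant.}
Let $m(K)$ denote the infimum of the positive slopes $r$ for which $K_r$ bounds a negative definite 4-manifold \cite{OwSt}. For a non-trivial knot of bridge number $b$, Theorem \ref{t: main} gives
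\[m(K)\ge\frac{2b}{b-1}\,\nu^+(K).\]
This determines $m(K)$ for many knots. Let $\beta$ be any braid on $b$ strands with writhe $b-1$ and unknotted closure, and let $K$ be the closure of $\beta$ followed by $k\ge1$ positive full twists. The Bennequin inequality for $\tau$ \cite{Pl} gives $2\nu^+(K)\ge2\tau(K)\ge kb(b-1)$, while Lemma \ref{l: twist} gives $m(K)\le kb^2$. Hence $m(K)=kb^2$. For $T_{b,kb+1}$, this agrees with the value found in \cite{OwSt}.

\subsection{Rational cuspidal curves.}\label{ss: curves}
Consider a singular rational cuspidal curve of degree $q$ in $\CP^2$, and let $\mu$ be the largest multiplicity of its cusps. If $K$ is the connected sum of the links of the cusps, then $K_{q^2}$ bounds a rational homology ball \cite{BL}. Each link is a closed braid on at most $\mu$ strands, so $\Ord(K)<\mu$. Theorem \ref{t: ball} gives $q<3\mu$, which is the inequality of Matsuoka and Sakai \cite{MS}. The unicuspidal curves of degrees $5$ and $8$ with links $T_{2,13}$ and $T_{3,22}$ \cite{FLMN} show that Theorem \ref{t: ball} is tight for $b=2$ and $b=3$.

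\subsection{The realization problem.}
The knots of Proposition \ref{p: realize} are usually composite, and then they are not L-space knots. We do not know which changemakers are realized by L-space knots. In particular, we do not know whether Theorem \ref{t: tight}(c) holds for every $b$ with L-space knots of bridge number $b$.

\end{document}
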